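\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ord}{\operatorname{O}}
\newcommand{\artanh}{\operatorname{artanh}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Accelerated Landweber methods without saturation based on orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct orthogonal polynomials with a priori given recurrence coefficients whose semi-iterative method has the optimal order of convergence $n^{-s}$ for all smoothness orders $s>0$ at once. With the discrepancy principle, this gives a linear two-step regularization method that is order optimal, in accuracy and in the number of iterations, under every H\"older source condition. We also determine the possible constants. Bounds $(C\Gamma_s/n)^s$ can hold simultaneously for $s=1,2,\dots$ if and only if $\sum 1/\Gamma_s<\infty$. The speed constants $\gamma_s$ of every semi-iterative method satisfy $\int_0^\infty ds/\gamma_s\le\pi e$, and $\pi e$ is sharp already for orthogonal polynomials. Finally, the error envelope of any semi-iterative method is matched by a three-term recurrence, at the cost of an absolute factor in the number of steps.
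\end{abstract}

\section{Introduction}

This article is concerned with the question of how far the $\nu$-methods can be improved by three-term recurrences whose coefficients are fixed in advance. We begin with the notation, which follows \cite{EHN,Erb,Hanke}.

Let $A:\Hh_1\to\Hh_2$ be a bounded linear operator between Hilbert spaces, scaled such that $\|A\|\le1$. Let $f$ be the minimum norm solution of $Af=g$, $g\in\mathcal R(A)$. A \emph{semi-iterative method} is given by real residual polynomials $r_n$ of degree at most $n$ with $r_n(0)=1$. Its iterates are
\[
f_n=p_{n-1}(A^*A)A^*g,\qquad p_{n-1}(y)=\frac{1-r_n(y)}{y},
\]
so that $f-f_n=r_n(A^*A)f$. For $f=(A^*A)^{s/2}h$ in the space $X_s=\mathcal R((A^*A)^{s/2})$, the error is at most $\eps_s(n)\|h\|$, where
\[
\eps_s(n)=\sup_{y\in[0,1]}y^{s/2}|r_n(y)|
\]
is the modulus of convergence. Its best possible order is $n^{-s}$, see \cite{Hanke}. We therefore introduce the \emph{speed constants}
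\[
\gamma_s=\limsup_{n\to\infty}\;n\,\eps_s(n)^{1/s},\qquad s>0 .
\]
About $\gamma_s\delta^{-1/s}$ steps suffice to bring $\eps_s(n)$ below a small number $\delta$. The method has \emph{optimal speed} on $X_s$ if $\gamma_s<\infty$.

A step is cheap if the $r_n$ are orthogonal polynomials, since $f_{n+1}$ is then computed from $f_n$ and $f_{n-1}$. The classical examples are the $\nu$-methods \cite{Brakhage,NP}. In the normalization of \cite{Erb}, they have optimal speed for $s\le\nu$, and with the discrepancy principle they are order optimal for $s\le\nu-1$. Beyond these values they \emph{saturate}, so $\nu$ has to be fitted to the unknown smoothness of $f$. In search of better recurrences, Erb \cite{Erb} dilated one coefficient of the $\nu$-methods. This can shorten the iteration, but the range of $s$ stays the same. Nesterov's acceleration with the usual momentum parameters also loses the optimal order at a finite value of $s$, see Neubauer \cite{Neubauer} and Kindermann \cite{Kindermann}.

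For unrestricted polynomials, saturation is avoided by the fast decreasing polynomials of Ivanov and Totik \cite{IT}, which Hanke \cite{Hanke} brought into the subject to answer a question of Brakhage. These polynomials are constructed separately for each degree and come without a short recurrence. To our knowledge, no family of orthogonal polynomials with optimal speed for all $s$ has been known.

We construct such families and determine the limits of what they can do. The main results are the following.
\begin{itemize}
\item Let $\Gamma_l$ be positive and nondecreasing. There is a continuous positive weight function whose orthogonal polynomials give $\eps_l(n)\le(C\Gamma_l/n)^l$ for all $l,n\in\Nn$ if and only if $\sum1/\Gamma_l<\infty$. If the series diverges, no semi-iterative method satisfies these bounds (Theorem \ref{thm-main}).
\item Every semi-iterative method satisfies $\int_0^\infty ds/\gamma_s\le\pi e$, and orthogonal polynomials come arbitrarily close to equality (Theorems \ref{thm-inequality} and \ref{thm-sharp}).
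\item For every semi-iterative method there is a three-term recurrence that matches, after $72n$ steps, the error envelope of the given method after $n$ steps (Theorem \ref{thm-simulation}).
\end{itemize}

The idea is to dilate infinitely many coefficients of the Chebyshev recurrence, such that the damping of the iteration sweeps repeatedly through many scales. Section 2 explains this with an example in closed form. Section 3 contains the restrictions that apply to all polynomials. The general construction is carried out in Section 4, and Section 5 shows that the constant $\pi e$ is sharp. Noisy data and further consequences are treated in Section 6.

The new methods share with the cg-iteration the short recurrence, the optimal speed and the absence of saturation. Unlike the cg-iteration, they are linear in the data. If the spectral measure of the problem has a doubling density near the origin, their error is within a constant factor of the best error in the Krylov space (Theorem \ref{thm-instance}). For compact operators, the cg-iteration also exploits the gaps of the spectrum, and it keeps this advantage.

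\section{Co-dilation of infinitely many coefficients}

Let $P_j$ be the monic orthogonal polynomials of a symmetric measure on $[-1,1]$. The normalized polynomials $R_j=P_j/P_j(1)$ satisfy
\begin{equation}\label{eq-rec}
xR_j(x)=\frac{1+a_j}{2}R_{j+1}(x)+\frac{1-a_j}{2}R_{j-1}(x),\qquad R_0=1,
\end{equation}
with $a_0=1$ and $|a_j|<1$ for $j\ge1$. We call $(a_j)_{j\ge1}$ the \emph{damping sequence}. In monic form, \eqref{eq-rec} reads
\[
P_{j+1}=xP_j-\beta_jP_{j-1},\qquad \beta_j=\tfrac14(1+a_{j-1})(1-a_j).
\]
Thus every coefficient $\frac14$ of the Chebyshev recurrence is dilated by its own factor. Conversely, by Favard's theorem, every such sequence defines symmetric orthogonal polynomials. Their zeros lie in $(-1,1)$, because $P_j(1)>0$ for all $j$.

As in \cite[Section 5]{Erb}, we use the residual polynomials
\begin{equation}\label{eq-res}
r_n(y)=R_{2n}\bigl(\sqrt{1-y}\bigr),
\end{equation}
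which are orthogonal on $[0,1]$. Applying \eqref{eq-rec} twice gives Algorithm \ref{alg}. The choice $a_j=\nu/(j+\nu)$ yields the $\nu$-method. Whenever $a_j\ge0$ for all $j$, the momentum coefficients lie in $[0,1]$ and the step sizes in $[1,4]$.

\begin{algorithm}
\caption{Semi-iterative method with damping sequence $(a_j)$}\label{alg}
\begin{algorithmic}
\STATE $f_0=0$, \ $f_1=\frac{2}{1+a_1}A^*g$, \ $n=1$
\WHILE{the stopping rule is not satisfied}
\STATE $\displaystyle f_{n+1}=f_n+\frac{(1-a_{2n})(1-a_{2n-1})(f_n-f_{n-1})+4A^*(g-Af_n)}{(1+a_{2n})(1+a_{2n+1})}$
\STATE $n\to n+1$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

A damping sequence is called \emph{admissible} if $0\le a_j\le\frac12$, $a_j\to0$ and $\sum|a_{j+1}-a_j|<\infty$.

\begin{Lem}\label{lem-weight}
For an admissible sequence, the $P_j$ are orthogonal with respect to an even weight function that is continuous and positive on $(-1,1)$.
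\end{Lem}

\begin{proof}
The sequence $\sqrt{\beta_j}$ has bounded variation and tends to $\frac12$. By the theorem of M\'at\'e and Nevai \cite{MN}, these two properties imply that the orthogonality measure is absolutely continuous on $(-1,1)$ with a continuous positive density. The squares of the orthonormal polynomials at $\pm1$ are proportional to $\prod_{i=1}^j\frac{1+a_{i-1}}{1-a_i}\ge1$. They are not summable, so there is no mass at $\pm1$.
\end{proof}

From now on we write $y=k^2$ and $x=\sqrt{1-k^2}$ with $0<k\le1$. The variable $k$ corresponds to a singular value of $A$. We set
\[
\mu_j=\frac{1-a_j}{1+a_j},\qquad
T_j=\begin{pmatrix}x&-k\\k&x\end{pmatrix}\begin{pmatrix}1&0\\0&\mu_j\end{pmatrix}.
\]

\begin{Lem}\label{lem-rotation}
Let $a_j\ge0$ for all $j$. Then $|r_n|\le1$ on $[0,1]$. More generally, for disjoint intervals $W_1,\dots,W_p$ of integers in $[1,2n-1]$,
\[
|r_n(k^2)|\le\prod_{i=1}^p\|T_{W_i}\|,\qquad\text{where } T_{[u,v]}=T_vT_{v-1}\cdots T_u .
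\]
\end{Lem}

\begin{proof}
Put $Z_0=(1,0)^\top$ and $Z_j=(R_j,(R_{j-1}-xR_j)/k)^\top$ for $j\ge1$. The recurrence \eqref{eq-rec} can be written as $R_{j+1}=xR_j-\mu_j(R_{j-1}-xR_j)$, and this gives $Z_{j+1}=T_jZ_j$. Hence $r_n(k^2)$ is the first component of $T_{2n-1}\cdots T_0Z_0$. Each $T_j$ is the product of a rotation and a contraction, so $\|T_j\|\le1$.
\end{proof}

Thus, whatever is gained on one interval of indices cannot be lost on another. The next lemma shows that the damping has to oscillate if saturation is to be avoided.

\begin{Lem}\label{lem-monotone}
If $a_j=\Ord(1/j)$, then $\gamma_s=\infty$ for all large $s$. The same holds if $a_j$ is eventually nonnegative and nonincreasing.
\end{Lem}

\begin{proof}
In the first case, $\eps_s(n)\ge|r_n(1)|=\mu_1\mu_3\cdots\mu_{2n-1}\ge cn^{-C}$ with $c,C>0$ independent of $s$.

In the second case, we may assume that $a_j>0$ for large $j$ and that $\gamma_s<\infty$ for some $s$. By \eqref{eq-rec}, the numbers $d_j=R_j'(1)-R_{j-1}'(1)$ satisfy $d_{j+1}=\mu_jd_j+(1-\mu_j)/a_j$ for large $j$. This gives $d_j\le C+1/a_{2n}$ for $j\le2n$ and large $n$, and so $|r_n'(0)|\le n(C+1/a_{2n})$. All zeros of $r_n$ lie in $(0,1)$, so $r_n(y)\ge\frac12$ at $y=1/(2|r_n'(0)|)$. Therefore $\eps_s(n)\ge\frac12(2|r_n'(0)|)^{-s/2}$, and $\gamma_s<\infty$ forces $|r_n'(0)|\ge cn^2$. It follows that $a_j=\Ord(1/j)$, and the first case applies.
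\end{proof}

The first case covers the $\nu$-methods and their co-dilated versions in \cite{Erb}. To treat an oscillating example, we estimate the effect of a damping that is small compared with $k$.

\begin{Lem}\label{lem-weak}
If $0<a\le a_j\le k/24$ on an interval $W$ of $m\ge3/k$ indices, then $\|T_W\|\le e^{-am/64}$.
\end{Lem}

\begin{proof}
Let $k=\sin\theta$ and $p=\lceil2/k\rceil\le3/k$. We follow a unit vector through $p$ consecutive steps in $W$. Without damping, its second components before these steps would be $\sin(\varphi+i\theta)$, $0\le i<p$, for some $\varphi$, and
\[
\sum_{i<p}\sin^2(\varphi+i\theta)\ge\frac p2-\frac1{2k}\ge\frac p4 .
\]
Since $1-\mu_j\le k/12$, the damped vectors differ from the undamped ones by at most $pk/12\le\frac14$. By the triangle inequality, the squares of their second components add up to at least $p/16$. Step $j$ lowers the squared length by $1-\mu_j^2\ge a$ times the squared second component. Hence the $p$ steps together have norm at most $e^{-ap/32}$. The interval $W$ contains at least $m/(2p)$ disjoint runs of $p$ steps.
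\end{proof}

\begin{Thm}\label{thm-example}
The damping sequence
\begin{equation}\label{eq-example}
a_j=\frac1{1+\sqrt j+j\sin^2(\log j)},\qquad j\ge1,
\end{equation}
is admissible. With absolute constants $c,C>0$, its residual polynomials satisfy
\[
|r_n(y)|\le C\exp\bigl(-c\,(n\sqrt y)^{1/4}\bigr),\qquad y\in[0,1].
\]
In particular, $\eps_s(n)=\Ord(n^{-s})$ for every $s>0$.
\end{Thm}

\begin{proof}
Regard \eqref{eq-example} as a function $a(t)$ of $t\ge1$, and put $\sigma=|\sin\log t|$. The denominator is at least $\max\{\sqrt t,\,2t^{3/4}\sigma\}$, and its derivative is bounded by $t^{-1/2}+3\sigma$. So $|a'(t)|\le3t^{-5/4}$, and the sequence is admissible.

Since $|r_n|\le1$, we may assume that $nk$ is large. Let $t$ be the largest number $e^{\pi p}$, $p\in\Nn$, that does not exceed $n/2$. Then $t\asymp n$, and $\eta=(tk)^{-1/4}$ is small. Let $W$ consist of the integers in $[te^\eta,te^{2\eta}]\subset[1,2n-1]$. For $j\in W$ we have $j\sin^2(\log j)\asymp t\eta^2\ge\sqrt t$. Therefore
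\[
a_j\asymp\frac1{t\eta^2}=k\eta^2,\qquad |W|\asymp t\eta=\frac1{k\eta^3},
\]
with absolute constants. Lemmas \ref{lem-rotation} and \ref{lem-weak} give $|r_n(k^2)|\le e^{-c/\eta}$.
\end{proof}

\begin{Rem}
The recursion $Z_{j+1}=T_jZ_j$ is a real form of Szeg\H o's recursion on the unit circle. Its link with symmetric polynomials on an interval goes back to Delsarte and Genin \cite{DG}.

Kindermann \cite{Kindermann} showed that Nesterov's iteration
\[
z_n=f_n+\mu_n(f_n-f_{n-1}),\qquad f_{n+1}=z_n+A^*(g-Az_n)
\]
has the residual polynomials $x^nR_n(x)$. All our upper bounds for $|r_n|$ are bounds for $\|Z_{2n}\|$, so they hold for this iteration with $n$ replaced by $\lfloor n/2\rfloor$. Hence \eqref{eq-example} also removes the saturation of Nesterov's method.
\end{Rem}

\section{An inequality for all semi-iterative methods}

A polynomial of degree $n$ can distribute only a limited amount of decay over the interval $[0,1]$. The following lemma makes this quantitative.

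\begin{Lem}\label{lem-budget}
Let $r$ be a polynomial of degree at most $n$ with $r(0)=1$.
\begin{enumerate}
\item[(a)] If $0<\kappa<1$ and $|r(k^2)|\le e^{-\Phi(k)}$ on $[\kappa,1]$ with a measurable $\Phi\ge0$, then
\[
\int_\kappa^1\frac{\Phi(k)}{k^2}\,dk\le\pi n\,\frac{\artanh\kappa}{\kappa}.
\]
\item[(b)] If $0<k_1\le\dots\le k_L\le1$ and $|r(k^2)|\le e^{-l}$ on $[k_l,1]$ for each $l$, then
\[
\sum_{l=1}^L\frac1{k_l}\le\max\Bigl\{2L,\;L+\frac72n\Bigr\}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The function $y(w)=\frac{1+\kappa^2}2-\frac{1-\kappa^2}4(w+w^{-1})$ maps the unit circle onto $[\kappa^2,1]$ and vanishes at $w_0=\frac{1-\kappa}{1+\kappa}$. The Poisson kernel at $w_0$ is
\[
\frac{1-w_0^2}{|e^{it}-w_0|^2}=\frac{\kappa}{y(e^{it})}.
\]
Since $w^nr(y(w))$ is a polynomial in $w$, the logarithm of its modulus is subharmonic. Thus
\[
-2n\artanh\kappa=n\log w_0\le-\frac\kappa\pi\int_0^\pi\frac{\Phi(\sqrt y)}{y}\,dt,\qquad y=y(e^{it}).
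\]
The claim follows from $dt=dy/\sqrt{(y-\kappa^2)(1-y)}\ge dy/\sqrt y=2\,dk$.

(b) If $k_1>\frac12$, the sum is at most $2L$. Otherwise we apply (a) with $\kappa=k_1$ and $\Phi(k)=\#\{l:k_l\le k\}$. This gives $\sum_l(1/k_l-1)\le2\pi n\artanh\frac12<\frac72n$.
\end{proof}

\begin{Thm}\label{thm-inequality}
The speed constants of every semi-iterative method satisfy
\begin{equation}\label{eq-inequality}
\int_0^\infty\frac{ds}{\gamma_s}\le\pi e .
\end{equation}
\end{Thm}

\begin{proof}
It suffices to bound the integral over a compact interval $S\subset(0,\infty)$ that contains a point $s$ with $\gamma_s<\infty$. For fixed $n$, put $k_s=e\,\eps_s(n)^{1/s}$. This is a continuous function of $s$, and $|r_n(k^2)|\le e^{-s}$ for $k_s\le k\le1$. The positive number $\kappa=\min_{s\in S}k_s$ tends to zero as $n\to\infty$.

For $k\ge\kappa$, let $\Phi(k)$ be the Lebesgue measure of $\{s\in S:k_s\le k\}$. It does not exceed the largest element of this set, so $|r_n(k^2)|\le e^{-\Phi(k)}$. Fubini's theorem and Lemma \ref{lem-budget}(a) yield
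\[
\int_S\Bigl(\frac1{k_s}-1\Bigr)_+ds=\int_\kappa^1\frac{\Phi(k)}{k^2}\,dk\le\pi n\,(1+o(1)).
\]
We divide by $n$ and apply Fatou's lemma.
\end{proof}

\begin{Rem}\label{rem-single}
That a logarithmic integral limits the decay of polynomials is known from \cite{IT}. Lemma \ref{lem-budget} is a version of this principle with an explicit constant. For a single $s$, the choice $\kappa=\eps_s(n)^{1/s}$, $\Phi(k)=s\log(k/\kappa)$ gives $\gamma_s\ge s/\pi$. By \eqref{eq-inequality}, no method attains this linear growth for all $s$ together.
\end{Rem}

\section{Orthogonal polynomials with prescribed speed}

We now show that three-term recurrences can realize every distribution of decay allowed by Lemma \ref{lem-budget}, up to an absolute factor. The building blocks are intervals of constant damping. Let
\[
G(a,k)=a-\sqrt{(a^2-k^2)_+},\qquad a,k>0 .
\]
This function is homogeneous of degree one and nondecreasing in $k$.

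\begin{Lem}\label{lem-constant}
Let $a_j=a\in(0,\frac12]$ on an interval $W$ of $m$ indices. Then
\[
\|T_W\|\le(1+3ma)\exp\Bigl(-\frac{m\,G(a,k)}{1+a}\Bigr).
\]
For $k\ge a$ we have $\|T_W\|\le(1+3ma)e^{-ma}$.
\end{Lem}

\begin{proof}
Write $T=T_j$ and $\mu=\mu_j$. The eigenvalues of $T$ are $\lambda_\pm=(x\pm\sqrt{a^2-k^2})/(1+a)$, and $\lambda_+\lambda_-=\mu$. For $k\ge a$, the spectral radius is $\rho=\sqrt\mu\le e^{-a}$. For $k<a$, it satisfies $\sqrt\mu\le\rho\le1-G(a,k)/(1+a)$.

Let $b$ be the off-diagonal entry in a Schur form of $T$. Comparing Frobenius norms, we get
\[
|b|^2=1+\mu^2-|\lambda_+|^2-|\lambda_-|^2\le(1-\mu)^2 .
\]
Hence $|b|/\rho\le(1-\mu)/\sqrt\mu=2a/\sqrt{1-a^2}\le3a$. Both claims follow from $\|T^m\|\le\rho^m+m|b|\rho^{m-1}$.
\end{proof}

For $0<\kappa\le1$, a \emph{$\kappa$-block} is an interval $W$ of $\lceil7/\kappa\rceil$ indices with damping $\kappa/2$. Since $(1+3u)e^{-u}\le e^{-1}$ for $u\ge\frac72$, a $\kappa$-block satisfies
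\begin{equation}\label{eq-block}
|W|\le8/\kappa,\qquad \|T_W\|\le e^{-1}\quad\text{for all }k\in[\kappa,1].
\end{equation}
The length $8/\kappa$ is proportional to the term $1/k_l$ in Lemma \ref{lem-budget}(b). For this reason the necessary condition turns out to be sufficient.

\begin{Thm}\label{thm-main}
For a sequence $0<\Gamma_1\le\Gamma_2\le\cdots$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\sum_{l\ge1}1/\Gamma_l<\infty$.
\item[(b)] There are a semi-iterative method and a constant $C$ such that $\eps_l(n)\le(C\Gamma_l/n)^l$ for all $l,n\in\Nn$.
\item[(c)] Statement (b) holds for the residual polynomials \eqref{eq-res} of an even weight function that is continuous and positive on $(-1,1)$.
\end{enumerate}
More precisely, if $\sum1/\Gamma_l\le1$, there is an admissible damping sequence with
\begin{equation}\label{eq-main}
\eps_s(n)\le\Bigl(\frac{32\,\Gamma_{\lceil s\rceil}}n\Bigr)^s\qquad\text{for all }s>0,\ n\in\Nn .
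\end{equation}
\end{Thm}

\begin{proof}
Clearly (c) implies (b). If (b) holds, we fix $L$ and apply Lemma \ref{lem-budget}(b) with $k_l=eC\Gamma_l/n$ for large $n$. Letting $n\to\infty$ gives $\sum_{l\le L}1/\Gamma_l\le\frac72eC$, and (a) follows. By Lemma \ref{lem-weight} and a rescaling of $(\Gamma_l)$, it remains to prove \eqref{eq-main}.

Let $\sum1/\Gamma_l\le1$. Then $\Gamma_l\ge l$. We divide the indices $j\ge1$ into consecutive \emph{stages} $J=0,1,2,\dots$ of length $16\cdot2^J$, and we put
\begin{equation}\label{eq-schedule}
L_J=\#\{l:\Gamma_l\le2^J\},\qquad \kappa_{J,l}=2^{-J}\min\{\Gamma_l,L_J\},\quad 1\le l\le L_J .
\end{equation}
Stage $J$ consists of one $\kappa_{J,l}$-block for each $l=1,\dots,L_J$, in this order, and is filled up with $a_j=0$. The blocks fit into the stage, because
\[
\sum_{l=1}^{L_J}\frac8{\kappa_{J,l}}\le8\cdot2^J\sum_{l=1}^{L_J}\Bigl(\frac1{\Gamma_l}+\frac1{L_J}\Bigr)\le16\cdot2^J .
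\]
Along the blocks of stage $J$, the damping is nondecreasing and at most $2^{-J-1}L_J\le\frac12$. Moreover,
\[
\sum_J2^{-J}L_J=\sum_l\;\sum_{J:\,2^J\ge\Gamma_l}2^{-J}\le\sum_l\frac2{\Gamma_l}\le2 .
\]
So the sequence is admissible.

Let $s>0$ and $l=\lceil s\rceil$. For $k\le32\Gamma_l/n$, the bound $k^s|r_n(k^2)|\le(32\Gamma_l/n)^s$ follows from $|r_n|\le1$. Now let $32\Gamma_l/n<k\le1$, and choose $J$ with $16\cdot2^J\le n<32\cdot2^J$. Then the stages $0,\dots,J$ lie in $[1,2n-1]$, and $2^Jk>\Gamma_l$.

Consider an integer $i\le J$ with $2^ik\ge\Gamma_l$. For such an $i$ we have $i\ge0$, $l\le L_i$ and $\kappa_{i,1}\le\dots\le\kappa_{i,l}\le k$. By \eqref{eq-block}, stage $i$ contributes a factor $e^{-l}$ in Lemma \ref{lem-rotation}. The number of these integers is at least
\[
\log_2\frac{2^Jk}{\Gamma_l}\ge\log\frac{nk}{32\Gamma_l}.
\]
Therefore
\[
|r_n(k^2)|\le\Bigl(\frac{32\Gamma_l}{nk}\Bigr)^l\le\Bigl(\frac{32\Gamma_l}{nk}\Bigr)^s,
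\]
which proves \eqref{eq-main}.
\end{proof}

For instance, $\Gamma_l=Cl\log^2(l+1)$ is possible, whereas $\Gamma_l=Cl\log(l+1)$ is not. Together with Remark \ref{rem-single}, this shows that one fixed recurrence has, for every $s\ge1$, a speed constant within a factor $\Ord(\log^2(s+1))$ of the best method designed for that $s$.

The same blocks reproduce much more general error profiles. For an arbitrary semi-iterative method $(\tilde r_n)$, we define its \emph{envelope}
\[
E_n(y)=\sup\{|\tilde r_m(z)|:\ m\ge n,\ y\le z\le1\}.
\]
It is the error reduction that the method guarantees on the spectral interval $[y,1]$ from step $n$ on.

\begin{Thm}\label{thm-simulation}
For every semi-iterative method $(\tilde r_n)$ there is a damping sequence in $[0,\frac12]$ whose orthogonal residual polynomials satisfy
\[
|r_m(y)|\le e\,\max\{E_n(y),e^{-n}\}\qquad\text{for all }n\in\Nn,\ m\ge72n,\ y\in[0,1].
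\]
\end{Thm}

\begin{proof}
For $J\ge0$ and $1\le l\le2^J$, let $k_{J,l}$ be the smallest $k\in(0,1]$ such that $|\tilde r_{2^J}|\le e^{-l}$ on $[k^2,1]$, whenever such a $k$ exists. Lemma \ref{lem-budget}(b) gives $\sum_l1/k_{J,l}\le\frac92\,2^J$. By \eqref{eq-block}, we can form a stage $J$ of length $36\cdot2^J$ that contains one $k_{J,l}$-block for each of these $l$ and has zero damping elsewhere.

Given $n$, choose $J$ with $n\le2^J<2n$. For $m\ge72n$, stage $J$ lies in $[1,2m-1]$. If $E_n(y)>e^{-1}$, the claim follows from $|r_m|\le1$. Otherwise, let $l\ge1$ be the integer part of $\min\{n,-\log E_n(y)\}$. Then $k_{J,1},\dots,k_{J,l}$ exist and are at most $\sqrt y$. Lemma \ref{lem-rotation} gives $|r_m(y)|\le e^{-l}$, and the claim follows.
\end{proof}

\begin{Rem}
Multiplying factors with summable lengths $1/\Gamma_l$ is the classical construction behind the Denjoy--Carleman theorem and Ingham's theorem \cite{Ingham}. For unrestricted polynomials, the equivalence of (a) and (b) is essentially contained in \cite{IT}. Sharing time among many scales is familiar from restart strategies \cite{FQ,LSZ,RA}. In our notation, a restart is the degenerate case $a_j=1$, $\beta_j=0$, in which orthogonality is lost. The new point here is that a single orthogonal family realizes the bounds at every degree.
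\end{Rem}

\section{Sharpness of the constant $\pi e$}

The factors $32$ and $72$ above are not optimized. In the inequality \eqref{eq-inequality}, however, the restriction to orthogonal polynomials costs nothing.

\begin{Thm}\label{thm-sharp}
The supremum of $\int_0^\infty ds/\gamma_s$ over all admissible damping sequences equals $\pi e$.
\end{Thm}

\begin{proof}
Fix $0<\eta<\frac13$, and put $h=\eta/2$, $q=e^h$ and $M=3/\eta$. Let $I$ be an integer with $\eta q^I>M^2$.

The function $\chi(u)=G(e^u,1)$ increases for $u\le0$, decreases for $u\ge0$, and is bounded by $e^{-|u|}$. Its integral is
\[
\int_{-\infty}^{\infty}\chi(u)\,du=1+\int_0^1\frac{1-\sqrt{1-t^2}}{t^2}\,dt=\frac\pi2 .
\]
A Riemann sum of $\chi$ over a complete grid of width $h$ is therefore at least $\frac\pi2-h$. The grid points with $|u|\ge\log M$ contribute at most $3/M$ to the sums omitted below. For $M\le z\le q^I/M$, we obtain
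\begin{equation}\label{eq-riemann}
\sum_{i=0}^{I-1}G(q^i,z)=z\sum_{i=0}^{I-1}\chi(ih-\log z)\ge\frac zh\Bigl(\frac\pi2-h-\frac3M\Bigr)\ge(1-\eta)\frac{\pi z}{2h}.
\end{equation}
Choose $B$ so large that $I\log(1+6Bq^I)\le\eta\pi BM/(2h)$, and set
\[
V_0=BM,\qquad V_1=\frac{Bq^I}M,\qquad d=(1-3\eta)\frac{\pi}{2h^2}.
\]
Stage $J\ge0$ now consists of $I$ intervals of length $\lceil q^J\rceil$, with the constant dampings $\min\{\frac12,Bq^{i-J}\}$, $i=0,\dots,I-1$. This sequence is admissible, since it is monotone on each stage and bounded there by $Bq^{I-J}$.

Let $J_0$ satisfy $Bq^{I-J_0}\le\eta$. For $J\ge J_0$, Lemma \ref{lem-constant} and the homogeneity of $G$ bound the norm of stage $J$ by
\[
(1+6Bq^I)^I\exp\Bigl(-(1-\eta)\sum_{i=0}^{I-1}G(Bq^i,kq^J)\Bigr).
\]
The norm is also at most one. By \eqref{eq-riemann}, the monotonicity of $G$ and the choice of $B$, it is at most $\exp(-dh\,\psi(kq^J))$, where $\psi(u)=\min\{u,V_1\}$ for $u\ge V_0$ and $\psi(u)=0$ for $u<V_0$.

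Let $n$ be large, let $J$ be the last stage contained in $[1,2n-1]$, and put $v=kq^J$. Since $\psi$ is nondecreasing,
\[
-\log|r_n(k^2)|\ge dh\sum_{i=J_0}^J\psi(kq^i)\ge d\int_{kq^{J_0-1}}^v\frac{\psi(u)}u\,du .
\]
Fix $s$ with $dV_0/\eta\le s<dV_1$. For $k>V_0q^{1-J_0}$, this estimate gives $|r_n(k^2)|=\Ord(q^{-JdV_1})=o(q^{-Js})$, uniformly in $k$. For all other $k$, it gives
\[
\log\bigl(v^s|r_n(k^2)|\bigr)\le s\log v-d\int_0^v\frac{\min\{u,V_1\}}u\,du+dV_0\le s\log\frac{s}{ed}+\eta s,
\]
because the middle expression is maximal at $v=s/d<V_1$. Hence $q^J\eps_s(n)^{1/s}\le e^\eta s/(ed)$ for large $n$. As stage $J+1$ is not completed, we have $2n\le(1+o(1))\,Iq^{J+2}/h$. Together with $q^2=e^\eta$, this yields
\[
\gamma_s\le\frac{Iq^2}{2h}\cdot\frac{e^\eta s}{ed}=\frac{e^{2\eta}}{1-3\eta}\cdot\frac{Ih}{\pi e}\,s .
\]
Integration over $dV_0/\eta\le s<dV_1$ gives
\[
\int_0^\infty\frac{ds}{\gamma_s}\ge(1-3\eta)e^{-2\eta}\,\pi e\,\Bigl(1-\frac{\log(M^2/\eta)}{Ih}\Bigr).
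\]
We let $I\to\infty$ and then $\eta\to0$. The opposite inequality is Theorem \ref{thm-inequality}.
\end{proof}

\section{Regularization and comparison with other methods}

Throughout this section, we fix a damping sequence as in \eqref{eq-main}. The first two results also hold for the example \eqref{eq-example}, with other constants. Let $\|g^\delta-g\|\le\delta$ with $\delta>0$, and let $f_n^\delta$ be the iterates of Algorithm \ref{alg} for the data $g^\delta$. For a fixed $\tau>1$, the discrepancy principle selects the first index $n_*\ge0$ with $\|Af_{n_*}^\delta-g^\delta\|\le\tau\delta$.

\begin{Cor}\label{cor-discrepancy}
For every $s>0$ and every solution $f=(A^*A)^{s/2}h$,
\[
n_*\le1+32\,\Gamma_{\lceil s\rceil+1}\Bigl(\frac{\|h\|}{(\tau-1)\delta}\Bigr)^{\frac1{s+1}},\qquad
\|f-f_{n_*}^\delta\|\le C_{s,\tau}\,\|h\|^{\frac1{s+1}}\delta^{\frac s{s+1}} .
\]
Neither the iteration nor the stopping rule depends on $s$.
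\end{Cor}

\begin{proof}
We use the standard argument of \cite[Chapter 6]{EHN}. The residual satisfies $\|r_n(AA^*)g^\delta\|\le\delta+\eps_{s+1}(n)\|h\|$, so \eqref{eq-main} gives the bound for $n_*$. If $n_*\ge1$, then $(\tau-1)\delta<\|g\|\le\|h\|$. Hence $n_*\le C(\|h\|/\delta)^{1/(s+1)}$ in all cases.

By Markov's inequality, $|1-r_n(y)|\le\min\{2,2n^2y\}\le2n\sqrt y$, and thus $\|f_n^\delta-f_n\|\le2n\delta$. Further, $\|r_{n_*}(AA^*)g\|\le(\tau+1)\delta$. The interpolation inequality now gives
\[
\|f-f_{n_*}^\delta\|\le\|h\|^{\frac1{s+1}}\bigl((\tau+1)\delta\bigr)^{\frac s{s+1}}+2n_*\delta. \qedhere
\]
\end{proof}

The absence of saturation also makes the method optimal on individual problems. Let $\sigma$ be the spectral measure of $A^*A$ with respect to $f\neq0$, so that $\|r(A^*A)f\|^2=\int r^2\,d\sigma$. A density on an interval is called \emph{doubling} if doubling a subinterval about its midpoint increases its mass by at most a fixed factor. Densities comparable to $y^p$, $p>-1$, are examples.

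\begin{Thm}\label{thm-instance}
The estimate
\[
\|f-f_n\|\le C\,\|r(A^*A)f\|
\]
holds for all $n\in\Nn$ and all real polynomials $r$ of degree at most $n$ with $r(0)=1$, in each of the following cases. The constant $C$ is independent of $n$ and $r$.
\begin{enumerate}
\item[(a)] There is a constant $D$ with $\sigma([0,4t])\le D\sigma([0,t])$ for all $t>0$, and $|r|\le M$ on $[0,1]$ for a fixed $M$.
\item[(b)] On some interval $[0,b]$, the measure $\sigma$ has a nonzero doubling density. Here $r$ is arbitrary and may depend on $A$ and $g$.
\end{enumerate}
The same statements hold for the residual $\|g-Af_n\|$ and $\|r(AA^*)g\|$, with the spectral measure of $AA^*$ with respect to $g$.
\end{Thm}

\begin{proof}
The condition on $\sigma$ in (a) also holds in case (b). Choose $s$ with $4^s>D$. On $(4^in^{-2},4^{i+1}n^{-2}]$, $i\ge0$, we have $r_n^2\le C4^{-is}$ by \eqref{eq-main}. Therefore
\[
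\int r_n^2\,d\sigma\le\Bigl(1+C\sum_{i\ge0}4^{-is}D^{i+1}\Bigr)\,\sigma([0,n^{-2}]).
\]
It remains to show that $\int r^2\,d\sigma\ge c\,\sigma([0,n^{-2}])$. In case (a), Markov's inequality gives $r\ge\frac12$ on $[0,1/(4Mn^2)]$, and we apply the condition on $\sigma$ a fixed number of times. In case (b), we use the estimate of Mastroianni and Totik \cite[Section 7]{MT} for the Christoffel function of a doubling weight. At the endpoint $0$, it states that the minimum of $\int_0^br^2\,d\sigma$ over these polynomials $r$ is comparable to $\sigma([0,bn^{-2}])$.
\end{proof}

Case (a) allows compact operators, and it compares Algorithm \ref{alg} with every uniformly bounded semi-iterative method. Case (b) includes the cg-iteration among the competitors.

Finally, the criterion of Theorem \ref{thm-main} also determines the price of not knowing the condition number, and it does so beyond quadratic problems. For $0<k\le1$, let $\mathcal F_k$ be the class of convex functions $\varphi$ on a Hilbert space that have a $1$-Lipschitz gradient, attain their minimum $\varphi_*$, and satisfy
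\[
\varphi(u)-\varphi_*\ge\tfrac12k^2\operatorname{dist}(u,\operatorname{argmin}\varphi)^2 .
\]
In a \emph{gradient method with a priori coefficients}, every evaluation point, and the output $u_n$ after $n$ evaluations, equals $u_0$ plus a fixed linear combination of the gradients computed so far.

\begin{Cor}\label{cor-convex}
Let $\Gamma_l$ be positive and nondecreasing. Then $\sum1/\Gamma_l<\infty$ holds if and only if there are a gradient method with a priori coefficients and a constant $C$ such that, for all $k\in(0,1]$, $\varphi\in\mathcal F_k$ and $l\in\Nn$,
\[
\varphi(u_n)-\varphi_*\le e^{-l}\,(\varphi(u_0)-\varphi_*)\qquad\text{whenever } n\ge C\,\Gamma_l/k .
\]
\end{Cor}

\begin{proof}
Suppose that such a method exists. For $\varphi(u)=k^2u^2/2$ on the real line, it gives $u_n=r_n(k^2)u_0$ with residual polynomials $r_n$. We apply Lemma \ref{lem-budget}(b) to $r_n^2$ with $k_l=C\Gamma_l/n$ and let $n\to\infty$. This shows $\sum1/\Gamma_l\le7C$.

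Conversely, assume $\sum1/\Gamma_l\le1$. Started at $v$, $m$ steps of Nesterov's method produce a point $v'$ with
\[
\varphi(v')\le\varphi(u)+\frac{2\|v-u\|^2}{(m+1)^2}\qquad\text{for every } u .
\]
This is \cite[Theorem 4.4]{BT}, whose proof applies to any comparison point $u$. Taking $u=v$, we see that such a run never increases $\varphi$. Taking for $u$ the nearest minimizer, we see that it reduces $\varphi-\varphi_*$ by the factor $e^{-1}$ if $m\ge7/k$. We perform successive runs of the lengths $\lceil7/\kappa_{J,l}\rceil$ from \eqref{eq-schedule}, and output the result of the last completed run. The first stage $J$ with $2^J\ge\Gamma_l/k$ contains $l$ runs of length at least $7/k$. It is completed after at most $32\cdot2^J\le64\,\Gamma_l/k$ steps.
\end{proof}

\begin{Rem}
Arjevani and Shamir \cite{AS} studied this class of methods through polynomials and pointed out that an unknown $k$ obstructs accelerated linear convergence. Restart schedules with a logarithmic overhead were given in \cite{FQ,RA}. Corollary \ref{cor-convex} locates the exact borderline. For a small accuracy $\delta$, a priori coefficients can achieve $\Ord\bigl(k^{-1}\log\frac1\delta\,(\log\log\frac1\delta)^p\bigr)$ steps, for all $k$ and $\delta$ at once, precisely when $p>1$.
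\end{Rem}

\end{document}
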